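\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Cyclotomic homology by long division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Musiker and Reiner's homological description of the cyclotomic
coefficients from a single division of polynomials.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

This note concerns the two factors in
$$
x^n-1=\Phi_n(x)\,\Psi_n(x).
$$
The roots of the cyclotomic polynomial $\Phi_n$ are the primitive $n^{th}$
roots of unity, and the roots of the {\it inverse cyclotomic polynomial}
$\Psi_n$ (see \cite{Moree}) are the non-primitive ones. Both factors are monic
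and lie in $\ZZ[x]$. Throughout, $n=p_1\cdots p_d$ is a product of $d\geq 1$
distinct primes, and we write
$$
\phi:=\phi(n)=\deg\Phi_n,\qquad
m:=n-\phi=\deg\Psi_n,\qquad
\Phi_n(x)=\sum_{j=0}^{\phi}c_jx^j.
$$

Musiker and Reiner \cite{MusikerReiner} found the integers $c_j$ in the homology
of certain subcomplexes of the complete $d$-partite complex, an object studied
earlier by Bolker \cite{Bolker} and Adin \cite{Adin}, and tied to roots of unity
by Martin and Reiner \cite{MartinReiner}. Our purpose is to give an elementary
proof of their results, starting from the definitions.

Regard $\ZZ/p_i\ZZ$ as a set $K_{p_i}$ of isolated vertices, and form the join
$$
K:=K_{p_1}*\cdots*K_{p_d},
$$
whose faces are the sets with at most one vertex in each $K_{p_i}$. By the
Chinese Remainder Theorem, its oriented facets can be listed as
$$
[F_\ell]:=[\ell\bmod p_1,\ \ldots,\ \ell\bmod p_d],\qquad 0\leq\ell\leq n-1.
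$$
For $A\subseteq\{0,1,\ldots,\phi\}$, the subcomplex $K_A$ is generated by those
$F_\ell$ for which $\ell\in A$ or $\ell>\phi$. Every complex contains the empty
face, and all chains and homology groups are reduced, with coefficients in $\ZZ$.

The first theorem recovers each coefficient up to sign.

\begin{theorem}[{\cite[Theorem 1]{MusikerReiner}}]
\label{thm:magnitude}
Let $0\leq j\leq\phi$. Then
$$
\tilde H_{d-2}(K_{\{j\}})\cong\ZZ/c_j\ZZ,
\qquad
\tilde H_{d-1}(K_{\{j\}})\cong
\begin{cases}
\ZZ&\text{ if }c_j=0,\\
0&\text{ if }c_j\neq0,
\end{cases}
$$
and $K_{\{j\}}$ has no homology in any other dimension.
\end{theorem}

The second recovers the signs.

\begin{theorem}[{\cite[Theorem 2]{MusikerReiner}}]
\label{thm:sign}
Suppose that $j\neq j'$ and $c_jc_{j'}\neq0$. Then
$\tilde H_{d-1}(K_{\{j,j'\}})$ is infinite cyclic, and each of its nonzero
elements $\sum_\ell b_\ell[F_\ell]$ satisfies $b_jb_{j'}\neq0$ and
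$c_j/c_{j'}=-b_{j'}/b_j$. Thus the products $c_jc_{j'}$ and $b_jb_{j'}$ have
opposite signs.
\end{theorem}

The idea of the proof is to read $[F_\ell]$ as the monomial $x^{n-1-\ell}$.
The top-dimensional cycles of $K$ then become the multiples of $\Psi_n$, and
the facets of $K_\varnothing$ become $1,x,\ldots,x^{m-2}$. A remainder modulo
$\Psi_n$ has room for just one further monomial, $x^{m-1}$, and in the remainder
of $[F_j]$ this monomial has coefficient $c_j$.

\begin{example}
Take $n=15$, so that $\phi=8$, $m=7$, and
$$
\begin{aligned}
\Phi_{15}(x)&=1-x+x^3-x^4+x^5-x^7+x^8,\\
\Psi_{15}(x)&=x^7+x^6+x^5-x^2-x-1.
\end{aligned}
$$
The edges $F_{14},F_{13},\ldots,F_9$ of the graph $K_\varnothing$ are read as
$1,x,\ldots,x^5$. The next four edges behave as follows.
$$
\begin{array}{c|c|l|r}
\text{edge}&\text{monomial}&\text{remainder modulo }\Psi_{15}
  &\text{coefficient of }x^6\\ \hline
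F_8&x^6&x^6&1=c_8\\
F_7&x^7&-x^6-x^5+x^2+x+1&-1=c_7\\
F_6&x^8&x^5+x^3-1&0=c_6\\
F_5&x^9&x^6+x^4-x&1=c_5
\end{array}
$$
Subtracting a remainder from its monomial produces a cycle. The third row gives
$[F_6]-[F_9]-[F_{11}]+[F_{14}]$, which lies in $K_{\{6\}}$ precisely because
$c_6=0$. The fourth gives the cycle $[F_5]-[F_8]-[F_{10}]+[F_{13}]$ of
$K_{\{5,8\}}$, where $b_5=-b_8$ reflects $c_5=c_8$.
\end{example}

Section~\ref{sec:division} carries out the division, Section~\ref{sec:complex}
establishes three facts about $K$, and Section~\ref{sec:proofs} combines them to
prove both theorems. Section~\ref{sec:further} records two by-products.

We know of two earlier proofs of Theorem~\ref{thm:magnitude}. The one in
\cite{MusikerReiner} uses an integral basis of primitive roots of unity, matroid
duality, simplicial spanning trees, shellability and a nerve lemma. The shorter
one by Meshulam \cite{Meshulam}, which is the closest to ours, computes the
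homology of every $K_A$. It describes the top coboundaries of $K$ by the Fourier
transform, using a rank count and the freeness of the top cohomology to descend
from $\CC$ to $\ZZ$. It then finds the top cohomology of $K_A$ using the
irreducibility of $\Phi_n$, and returns to homology through the universal
coefficient theorem and the Euler--Poincar\'e relation. None of these steps is
needed here. The saving comes from describing cycles rather than coboundaries:
they are cut out by divisibility conditions, and divisibility by a monic integer
polynomial means the same thing over $\ZZ$ as over $\CC$.

Our description of the cycles (Proposition~\ref{prop:cycles}) is dual to the
descriptions of the coboundaries in \cite{MartinReiner} and \cite{Meshulam}. The
polynomial language comes from the theory of cyclic codes. Over a finite field,
Proposition~\ref{prop:cycles} corresponds to a case of Burton and Weldon's
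theorem on cyclic product codes \cite{BurtonWeldon}, and
Proposition~\ref{prop:division} is a variant of the usual parity check obtained
from a check polynomial \cite[Chapter 7]{MacWilliamsSloane}. We claim only the
route from these two observations to the theorems.

\section{Remainders in $\ZZ[x]$}
\label{sec:division}

Let $C$ be the additive group of integer polynomials of degree less than $n$,
and define a homomorphism $\lambda:C\rightarrow\ZZ$ by
$$
\lambda\left(\sum_{\ell=0}^{n-1}b_\ell\,x^{n-1-\ell}\right)
:=\sum_{j=0}^{\phi}c_jb_j.
$$
In other words, $\lambda(f)$ is the coefficient of $x^{n-1}$ in $\Phi_nf$.
The map $\lambda$ is onto, because $c_\phi=1$. Consider two subgroups of $C$:
$$
Z:=\{f\in C:\Psi_n\text{ divides }f\},
\qquad
C_\varnothing:=\{f\in C:\deg f<m-1\}.
$$

\begin{proposition}
\label{prop:division}
One has $\ker\lambda=Z\oplus C_\varnothing$.
\end{proposition}

\begin{proof}
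Divide $f\in C$ by the monic polynomial $\Psi_n$, obtaining $f=q\Psi_n+r$ in
$\ZZ[x]$ with $\deg q<\phi$ and $\deg r<m$. Then
$$
\Phi_nf=x^nq-q+\Phi_nr.
$$
Neither $x^nq$ nor $q$ involves $x^{n-1}$, the latter because
$\deg q<\phi\leq n-1$. Since $\Phi_n$ is monic of degree $n-m$, it follows that
$\lambda(f)$ is the coefficient of $x^{m-1}$ in $r$. So $\lambda(f)=0$ if and
only if $r\in C_\varnothing$. By uniqueness of the remainder, this holds if and
only if $f\in Z+C_\varnothing$, and the sum is direct.
\end{proof}

\section{Chains in the complete $d$-partite complex}
\label{sec:complex}

From now on we identify $C$ with the group of $(d-1)$-chains of $K$, by setting
$$
[F_\ell]=x^{n-1-\ell}.
$$
The facets with $\ell>\phi$ are the monomials of degree less than $m-1$, so
$C_\varnothing$ is the group of $(d-1)$-chains of $K_\varnothing$.

Erasing the $i^{th}$ vertex of $F_\ell$ leaves a $(d-2)$-face that records
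exactly the residue of $\ell$ modulo $n/p_i$. Thus the $(d-2)$-faces missing
$K_{p_i}$ correspond to the residue classes modulo $n/p_i$. With its vertices in
their natural order, such a face appears in $\partial[F_\ell]$ with coefficient
$(-1)^{i-1}$ when $\ell$ is in its class, and does not appear otherwise.

\begin{proposition}
\label{prop:cycles}
The group of $(d-1)$-cycles of $K$ is $Z$.
\end{proposition}

\begin{proof}
By the description of $\partial$ just given, $f=\sum_\ell b_\ell[F_\ell]$ is a
cycle if and only if, for every $i$, the $b_\ell$ sum to zero over each residue
class modulo $n/p_i$. These sums are the coefficients of the remainder of $f$
modulo $x^{n/p_i}-1$. Hence $f$ is a cycle if and only if it vanishes at the
roots of all the $x^{n/p_i}-1$, that is, at the non-primitive $n^{th}$ roots of
unity. These are the roots of $\Psi_n$, and they are simple. So the condition is
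that $\Psi_n$ divide $f$ in $\CC[x]$, or equivalently in $\ZZ[x]$, as $\Psi_n$
is monic.
\end{proof}

The remaining two facts also underlie the earlier proofs. The first is
observed in \cite[\S5]{MusikerReiner} and the second is standard; we prove both.

\begin{proposition}
\label{prop:skeleton}
Each $K_A$ has the same $(d-2)$-skeleton as $K$.
\end{proposition}

\begin{proof}
For $d=1$ this skeleton is just the empty face. Let $d\geq2$ and fix $i$. There
are $m$ residues modulo $n$ divisible by at least one of $p_1,\ldots,p_d$. They
include the $n/p_i$ multiples of $p_i$, and also $p_k$ for $k\neq i$, so
$m-1\geq n/p_i$. The $m-1$ consecutive labels $\phi+1,\ldots,n-1$ therefore meet
every residue class modulo $n/p_i$. Hence every $(d-2)$-face of $K$, and with it
every smaller face, lies in $K_\varnothing\subseteq K_A$.
\end{proof}

\begin{proposition}
\label{prop:acyclic}
One has $\tilde H_k(K)=0$ for $k\leq d-2$.
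\end{proposition}

\begin{proof}
We induct on $d$; the case $d=1$ says that $K$ has a vertex. For $d\geq2$ write
$K=K_{p_1}*L$. If $v$ is a vertex of $K_{p_1}$ and $y$ is a chain of $L$, the
cone $v*y$ has boundary $y-v*\partial y$. Write a $k$-cycle of $K$ as
$z=w+\sum_v v*z_v$, where $w$ and the $z_v$ are chains of $L$. The terms of
$\partial z=0$ that contain $v$ give $\partial z_v=0$, so by induction
$z_v=\partial y_v$ for a chain $y_v$ of $L$. Then $z$ is homologous to
$$
z':=z+\partial\sum_v v*y_v=w+\sum_v y_v.
$$
This is a cycle of $L$, and so $z'=\partial(v*z')$ for any $v$.
\end{proof}

\section{Proof of Theorems~\ref{thm:magnitude} and~\ref{thm:sign}}
\label{sec:proofs}

Both theorems are special cases of the next one. The isomorphism types in it are
those found by Meshulam \cite{Meshulam}.

\begin{theorem}
\label{thm:general}
Let $A\subseteq\{0,1,\ldots,\phi\}$.
\begin{enumerate}
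\item[(i)] $\tilde H_k(K_A)=0$ unless $k=d-2$ or $k=d-1$.
\item[(ii)] $\tilde H_{d-2}(K_A)\cong\ZZ\big/\sum_{j\in A}c_j\ZZ$.
\item[(iii)] The map $\sum_\ell b_\ell[F_\ell]\mapsto(b_j)_{j\in A}$ is an
isomorphism from $\tilde H_{d-1}(K_A)$ onto the group of integer solutions of
$\sum_{j\in A}c_jb_j=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) follows from Propositions~\ref{prop:skeleton}
and~\ref{prop:acyclic}, since $\dim K_A\leq d-1$. The same two propositions show
that the group of $(d-2)$-cycles of $K_A$ is $\partial C$.

Let $C_A\supseteq C_\varnothing$ be the group of $(d-1)$-chains of $K_A$.
Proposition~\ref{prop:cycles}, followed by Proposition~\ref{prop:division} and
the surjectivity of $\lambda$, gives
\begin{equation}
\label{eqn:quotient}
\tilde H_{d-2}(K_A)=\frac{\partial C}{\partial C_A}
\cong\frac{C}{Z+C_A}
=\frac{C}{\ker\lambda+C_A}
\cong\frac{\ZZ}{\lambda(C_A)}.
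\end{equation}
As $\lambda(C_A)=\sum_{j\in A}c_j\ZZ$, this is (ii).

For (iii), fix integers $(b_j)_{j\in A}$ and put $u=\sum_{j\in A}b_j[F_j]$. The
$(d-1)$-cycles of $K_A$ with these coefficients are the elements of
$Z\cap(u+C_\varnothing)$. By Proposition~\ref{prop:division}, there is exactly
one such element when $\lambda(u)=\sum_{j\in A}c_jb_j$ vanishes, and there is
none otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:magnitude}]
Take $A=\{j\}$. The solutions of $c_jb_j=0$ form the group $\ZZ$ if $c_j=0$, and
the zero group otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Take $A=\{j,j'\}$. Since $c_jc_{j'}\neq0$, the integer solutions of
$c_jb_j+c_{j'}b_{j'}=0$ form an infinite cyclic group, and every nonzero
solution has $b_jb_{j'}\neq0$ and $c_j/c_{j'}=-b_{j'}/b_j$.
\end{proof}

\section{Two by-products}
\label{sec:further}

\subsection{Attaching maps}
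For $A=\varnothing$, Theorem~\ref{thm:general} says that $K_\varnothing$ has the
homology of a $(d-2)$-sphere. The isomorphism \eqref{eqn:quotient} sends the
class of $\partial[F_j]$ to $\lambda([F_j])=c_j$ for $0\leq j\leq\phi$. Hence
$\partial[F_\phi]$ generates $\tilde H_{d-2}(K_\varnothing)$, and
$\partial[F_j]$ is homologous to $c_j\,\partial[F_\phi]$. This is the
reformulation suggested by Fuchs, which is deduced in
\cite[\S7]{MusikerReiner} from Theorems~\ref{thm:magnitude} and~\ref{thm:sign}.

\subsection{Pairwise coprime moduli}
Suppose only that $p_1,\ldots,p_d\geq2$ are pairwise coprime, with product $n$,
and fix a primitive $n^{th}$ root of unity $\zeta$. Replace $\Psi_n$ by the monic
least common multiple of the polynomials $x^{n/p_i}-1$. It lies in $\ZZ[x]$, and
its roots are the $\zeta^a$ with $a$ divisible by some $p_i$. Replace $\Phi_n$ by
the complementary factor of $x^n-1$, and $\phi$ by its degree $\prod_i(p_i-1)$.
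This factor is Bachman's {\it inclusion-exclusion polynomial} \cite{Bachman},
and it may be reducible. The proofs above apply unchanged once
``non-primitive $n^{th}$ roots of unity'' is read as ``roots $\zeta^a$ with $a$
divisible by some $p_i$''. Thus Theorems~\ref{thm:magnitude}, \ref{thm:sign}
and~\ref{thm:general} hold for all inclusion-exclusion polynomials.

\end{document}
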